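# Free automorphisms of the one-sided shift need not be conjugate to permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the pairs $(n,N)$ for which every automorphism of the one-sided $n$-shift with all orbits of length $N$ is conjugate to a permutation of the symbols. For $N\mid n$, this holds if and only if $N$ is squarefree or $N=n$ is the square of a prime. In all other cases there are infinitely many conjugacy classes. This corrects a theorem of Bleak and Olukoya and answers a question of Boyle, Franks and Kitchens. We also classify the free actions of every group of squarefree order on every surjective one-sided shift of finite type.

## 1. Introduction

Let $X_n$ be the one-sided full shift on $n\ge2$ symbols. An *automorphism* is a homeomorphism commuting with the shift $\sigma$. It is a *permutation* if it is induced by a permutation of the symbols.

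Let $\mathcal F(n,N)$ be the set of automorphisms of $X_n$ all of whose orbits have length $N$. Automorphisms permute the $n$ constant sequences, so this set is nonempty exactly when $N\mid n$.

### Previous results

- Boyle, Franks and Kitchens [2, Lemma 3.3(ii)] proved that, for $p$ prime, every element of $\mathcal F(p,p)$ is conjugate to a permutation. The same question for $\mathcal F(n,n)$ is implicit in their paper.
- Bleak and Olukoya [1, Theorem 1.2] assert that every element of $\mathcal F(n,N)$ is conjugate to a permutation, for all $N\mid n$. This is the strongest statement I know of in the literature, and it is quoted as a solution in [4].
- For two-sided shifts of finite type, Epperlein [4] proved that free inert actions of a finite group become conjugate when the shift is replaced by a sufficiently high power.

### New results

The assertion of [1] is false in general. The following theorem is its sharp replacement.

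**Theorem A.** *Let $N$ divide $n$.*

1. *If $N$ is squarefree, or $N=n=p^2$ for a prime $p$, then every element of $\mathcal F(n,N)$ is conjugate to a permutation.*
2. *In every other case, $\mathcal F(n,N)$ contains infinitely many pairwise non-conjugate elements, none of which is conjugate to a permutation.*

In particular, $\mathcal F(n,n)$ contains an element not conjugate to an $n$-cycle if and only if $n$ is neither squarefree nor the square of a prime. The first case is $n=8$, which is written out in Section 4.

The squarefree case extends to non-cyclic groups and to all shifts of finite type (SFTs; the shift is always assumed surjective). For a square matrix $B$, let $\operatorname{Sym}(B)$ be the group of permutations of its index set that preserve $B$. Williams's total amalgamation is recalled in Section 2.

**Theorem B.** *Let $G$ be a group of squarefree order, and let $X$ be a one-sided SFT with total amalgamation $B$. Conjugacy classes of free $G$-actions on $X$ correspond bijectively to conjugacy classes of homomorphisms $\rho:G\to\operatorname{Sym}(B)$ satisfying:*

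> (C) *For each $g\in G$ of prime order $p$, there is no sequence $w_0,\dots,w_k=w_0$, with $k\ge1$, of indices fixed by $\rho(g)$ such that $p\nmid B(w_i,w_{i+1})$ for all $i<k$.*

*In particular, if $|G|$ divides $n$, then $G$ has exactly one free action on $X_n$ up to conjugacy.*

Theorem A(2) rests on a new sequence of conjugacy invariants, constructed in Section 3. Theorem A(1) is among the assertions of [1], but we prove it independently. No result of [1] is used.

**Remark.** The step of [1] that appears to fail is in the Rebraiding Lemma of its §4.5. There, edges leaving the orbit of a state $t$ are redirected into new copies of states. The proof then asserts that every word of length $k+1$ still leads from the states $s$ and $t$ to a common state. However, the path from $s$ can itself enter the orbit of $t$ and be diverted into the copies. Nothing below depends on this diagnosis.

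## 2. Matrices and amalgamations

This section is an equivariant form of Williams's theory [7]; see also [2]. The two-sided analogue of Lemma 2(a) is due to Franks [3, Proposition 2.9].

Graphs are finite and directed, multiple edges are allowed, and every vertex has incoming and outgoing edges. The SFT $X_\Gamma$ consists of the left-infinite paths $\dots e_{-1}e_0$ in $\Gamma$, and $\sigma$ deletes $e_0$.

Throughout, $G$ is a finite group, and actions on SFTs are by automorphisms. A *conjugacy* of actions is an equivariant homeomorphism commuting with the shift. A *$G$-graph* is a graph with an action of $G$ by graph automorphisms.

A *$G$-matrix* $(V,A)$ consists of a finite $G$-set $V$ and a $G$-invariant matrix $A:V\times V\to\mathbb Z_{\ge0}$ without zero rows or columns. It is *free* if $G$ acts freely on $V$. A free $G$-matrix is the adjacency matrix of a $G$-graph that is unique up to isomorphism. It therefore determines a free action on an SFT.

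An *amalgamation* $\pi:(V,A)\to(W,B)$ is an equivariant surjection $V\to W$ such that vertices with the same image have equal rows in $A$, and
$$B(\pi u,w)=\sum_{\pi v=w}A(u,v).$$
We write $A\rightsquigarrow B$ if there is a finite sequence of amalgamations from $A$ to $B$.

**Lemma 1.** *Let $\pi:(V,A)\to(W,B)$ be an amalgamation. Let $E$ be a $G$-set over $W\times V$ whose fibres satisfy $|E(\pi u,v)|=A(u,v)$. Define two $G$-graphs:*

- *$\Gamma$ has vertex set $V$, and its edges from $u$ to $v$ are $\{u\}\times E(\pi u,v)$;*
- *$\Gamma'$ has vertex set $W$, and each element of $E(w,v)$ is an edge from $w$ to $\pi v$.*

*These graphs have matrices $A$ and $B$, and the actions on $X_\Gamma$ and $X_{\Gamma'}$ are conjugate.*

*Proof.* The matrices are as stated by construction. The conjugacy replaces each edge $(u,e)$ by $e$. Its inverse recovers $u$ from the preceding edge, which lies in some $E(w,u)$. ∎

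**Lemma 2.**

*(a) Every free $G$-action on an SFT is conjugate to the action of a free $G$-matrix.*

*(b) If free $G$-matrices $A_1,A_2$ give conjugate actions, then some $G$-matrix $A$ satisfies $A\rightsquigarrow A_1$ and $A\rightsquigarrow A_2$. All matrices in these two sequences are free.*

*Proof.* For finite clopen partitions $\gamma,\delta$ of $X=X_\Gamma$, say that $\gamma$ *splits* $\delta$ if it refines $\delta$ and, for each $C\in\gamma$, the number $|\sigma^{-1}x\cap C|$ depends only on the $\delta$-class of $x$. In that case the matrix
$$A_\gamma(C,C')=|\sigma^{-1}x\cap C'|\qquad(x\in C)$$
is well defined, and so is $A_\delta$. If $G$ preserves both partitions, then $\gamma\to\delta$ is an amalgamation.

Let $\alpha_0$ be the partition by terminal vertex, and let $\alpha_j$ be the partition by the last $j$ edges. Then $\alpha_{j+1}$ splits $\alpha_j$, and $A_{\alpha_0}$ is the matrix of $\Gamma$.

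Let $\beta_j$ be the corresponding partitions for another graph presentation of $X$, and take $k\ge1$ such that $\alpha_k$ refines $\beta_1$. For $j\ge1$ we have:

> $(*)$ If $x,y$ lie in one class of $\alpha_k\vee\beta_j$, then the bijection $xe\mapsto ye$ from $\sigma^{-1}x$ to $\sigma^{-1}y$ preserves classes of $\alpha_k\vee\beta_{j+1}$.

Indeed, it preserves classes of $\alpha_k$, hence of $\beta_1$, hence of $\beta_{j+1}=\beta_1\vee\sigma^{-1}\beta_j$.

(a) Take $k$ so large that $\alpha_k$ refines every $g\alpha_1$, and that $gC\cap C=\emptyset$ for all $C\in\alpha_k$ and $g\ne1$. This is possible by compactness. Put $\gamma=\bigvee_g g\alpha_k$. Applying $(*)$ with $\beta_j=g\alpha_j$ for each $g$ shows that $\gamma$ splits itself.

Thus $A_\gamma$ is a free $G$-matrix. Since $\gamma$ refines $\alpha_1$, the entries of $A_\gamma$ are $0$ or $1$, and the equivariant itinerary map $x\mapsto(\dots,\gamma(\sigma x),\gamma(x))$ is injective. Every finite path of $A_\gamma$ is realised by taking successive preimages, so the map is onto by compactness.

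(b) Identify the two SFTs by the conjugacy, and take $k$ so large that $\beta_k$ also refines $\alpha_1$. In the sequence of $G$-invariant partitions
$$\alpha_0,\ \dots,\ \alpha_k=\alpha_k\vee\beta_1,\ \alpha_k\vee\beta_2,\ \dots,\ \alpha_k\vee\beta_k,$$
each term splits the preceding one. The same holds with $\alpha$ and $\beta$ exchanged. Take $A=A_{\alpha_k\vee\beta_k}$. All the matrices are free because their vertex sets map equivariantly to free $G$-sets. ∎

Amalgamating $(V,A)$ until no two rows are equal gives its *total amalgamation*. This can be done equivariantly by merging all equal rows at each step.

The resulting partition of $V$ does not depend on the choices made. To see this, call a partition *closed* if any two vertices sending equally many edges into each class lie in the same class. A final partition is closed. By induction, every partition reached by amalgamations refines every closed partition. So any two final partitions coincide.

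By Lemma 2, the total amalgamation, as a $G$-matrix up to isomorphism, is a conjugacy invariant of a free action. With $G$ trivial, Lemmas 1 and 2 show that $A$ presents $X_n$ if and only if $A\rightsquigarrow(n)$.

## 3. The invariants

Let $P$ be a cyclic $p$-group of order at least $p^2$, and let $H$ be its subgroup of order $p$. Fix a free $P$-matrix $(V,A)$ and an integer $L\ge3$. Indices $k$ are read modulo $L$.

The idea is to amalgamate the $L$ positions of a closed path separately. We then count certain closed paths for which position $0$ is the last to acquire a stabiliser larger than $H$.

For subsets of $V$, put
$$A(v,S)=\sum_{u\in S}A(v,u),\qquad
\Pi(S_0,\dots,S_{L-1})=\sum_{v_0\in S_0,\dots,v_{L-1}\in S_{L-1}}\ \prod_k A(v_k,v_{k+1}).$$
The function $\Pi$ is additive in each argument. Since $P$ acts freely on $V$,
$$\text{if } K\le P\text{ preserves every }S_k,\text{ then }|K|\text{ divides }\Pi(S_0,\dots,S_{L-1}).\tag{1}$$

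A *configuration* is a tuple $R=(R_0,\dots,R_{L-1})$ of $P$-invariant partitions of $V$ such that, for every $k$ and every $C\in R_{k+1}$, the function $A(\cdot,C)$ is constant on each class of $R_k$.

A *$k$-move* passes from one configuration to another by coarsening $R_k$, possibly trivially, and keeping the other partitions. We only consider configurations reachable by moves from the *discrete* configuration, in which all classes are singletons.

A *box* for $R$ is a tuple $(S_k)$ in which $S_k$ is a nonempty union of $R_k$-classes and every function $A(\cdot,C)$, for $C\in R_{k+1}$, is constant on $S_k$. We write $A(S_k,C)$ for this constant, also when $C$ is a union of classes.

**Lemma 3.** *For every box, $\Pi(S_0,\dots,S_{L-1})=\prod_kA(S_k,S_{k+1})$.*

*Proof.* Suppose the formula holds for all tuples of classes of $R$. Summing over classes $C_k\subseteq S_k$ gives
$$\Pi(S_0,\dots,S_{L-1})=\sum_{(C_k)}\prod_kA(S_k,C_{k+1})=\prod_kA(S_k,S_{k+1}),$$
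so it holds for all boxes for $R$. The formula is trivial for singletons, and a tuple of classes after a move is a box before that move. Induct on the number of moves. ∎

Call a class *large* if its stabiliser in $P$ has order at least $p^2$. Otherwise it is *small*, and its stabiliser lies in $H$. When a partition is coarsened, a class containing a large class is large.

For $U\subseteq V$, define
$$Z(R,U)=\sum\Pi(\{v\},C_1,\dots,C_{L-1}),$$
where the sum runs over all $v\in U$ and all large classes $C_k\in R_k$, $1\le k<L$, such that $p\mid A(v,C_1)$. This quantity is additive in $U$ and does not depend on $R_0$.

The *weight* of a $0$-move $R\to R'$ is $Z(R,U)$, where $U$ is the set of vertices whose $R_0$-class is small and whose $R'_0$-class is large. All other moves have weight $0$.

**Lemma 4.** *Let $R\to R'$ be a $0$-move with associated set $U$, and let $R\to R''$ be a $j$-move with $j\ne0$. Then*
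$$Z(R,U)\equiv Z(R'',U)\pmod{p|P|}.$$

*Proof.* Group the terms of both sums by the tuple $D=(D_0,\dots,D_{L-1})$ containing them, where $D_0\in R'_0$ and $D_k\in R''_k$ for $k\ne0$. Only tuples of large classes with $S:=U\cap D_0\ne\emptyset$ occur. Fix such a tuple.

The subgroups of $P$ form a chain, so the stabiliser $K$ of $D$ has order at least $p^2$. In each sum, the $[P:K]$ translates of $D$ contribute equally. It therefore suffices to show that the two contributions of $D$ agree modulo $p|K|$.

Since $R'$ and $R''$ are configurations, $(S,D_1,\dots,D_{L-1})$ is a box for $R$. Its entries are $K$-invariant. Partition $D_j$ into sets $O$, each the union of one $K$-orbit of $R_j$-classes. Let $\Pi_O$ be the value of $\Pi$ on this box with $D_j$ replaced by $O$.

*Claim. If $O$ contains more than one $R_j$-class, then $p|K|$ divides $\Pi_O$.*

The $R_0$-classes in $S$ have stabilisers contained in $H$. Hence $S$ is the disjoint union of the $|K|/p$ translates under $K$ of an $H$-invariant union of classes $S'$.

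The stabiliser in $K$ of a class in $O$ lies in the subgroup $K'$ of index $p$ in $K$. Hence $O$ is the disjoint union of the $p$ translates of a $K'$-invariant union of classes $O'$. Note that $H\le K'$.

Apply Lemma 3 to $\Pi_O$. By $K$-invariance, replacing $S$ by $S'$ divides the factor entering $S$ by $|K|/p$, and replacing $O$ by $O'$ divides the factor entering $O$ by $p$. Shrinking the first argument of a factor does not change it. Thus
$$\Pi_O=|K|\cdot\Pi(S',\dots,O',\dots).$$
All arguments on the right are $H$-invariant, so (1) proves the claim.

The conditions defining $Z$ are $K$-invariant and do not depend on the choice of $v\in S$. So each of the two sums counts each $\Pi_O$ either in full or not at all. By the claim, only those $O$ that are single $R_j$-classes matter. These are $K$-invariant, hence large.

If $j\ne1$, both sums count them exactly when $p\mid A(S,D_1)$, and we are done.

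Suppose $j=1$. By Lemma 3, $\Pi_O=A(S,O)M$ with $M$ independent of $O$. The first sum counts a single class $O$ exactly when $p\mid A(S,O)$. The contribution to the second sum is $A(S,D_1)M$ if $p\mid A(S,D_1)$, and is zero otherwise. There are two cases.

- If $|K|$ divides $M$, both contributions vanish modulo $p|K|$.
- If $|K|$ does not divide $M$, then (1) forces $p\mid A(S,O)$ for every $O$. Hence $p\mid A(S,D_1)$, and both sums count every single class $O$. ∎

A sequence of moves is *complete* if no nontrivial move is possible at its end.

**Theorem 5.** *All complete sequences starting from the discrete configuration have the same total weight*
$$I_L(A)\in\mathbb Z/p|P|\mathbb Z.$$
*This residue is a conjugacy invariant of the free $P$-action. It is zero for free actions on full shifts by permutations.*

*Proof.* *Independence of the sequence.* We use Newman's diamond argument [6]. We show, by induction on the total number of classes of $R$, that all complete sequences from $R$ have congruent weights. Trivial moves have weight zero and can be omitted.

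Let $R\to R'$ and $R\to R''$ be the first moves of two such sequences. Let $R^*_k$ be the finest common coarsening of $R'_k$ and $R''_k$. For $C\in R^*_{k+1}$, the function $A(\cdot,C)$ is constant on the classes of both $R'_k$ and $R''_k$. So $R^*$ is a configuration, and it is reached from each of $R'$ and $R''$ by one move.

By induction, we may assume that both sequences pass through $R^*$ in this way and then coincide. It remains to compare the two routes from $R$ to $R^*$.

- If neither first move is a $0$-move, both routes have weight zero.
- If both are $0$-moves, both routes have weight $Z(R,U)$, where $U$ consists of the vertices whose class is small in $R_0$ and large in $R_0^*$.
- If exactly one is a $0$-move, the weights are congruent by Lemma 4.

*Conjugacy invariance.* By Lemma 2, it suffices to consider an amalgamation $\pi:(V,A)\to(W,B)$ of free $P$-matrices. Replace the discrete partition by the fibres of $\pi$ in coordinates $0,1,\dots,L-1$ in turn. These are moves, and they have weight zero because no class becomes large.

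Now follow the pullback of a complete sequence for $B$. This is a complete sequence for $A$. Pullback preserves stabilisers and the numbers $B(w,C)$. By Lemma 3 applied to tuples of fibres, it also preserves $\Pi$. It therefore preserves weights, and $I_L(A)=I_L(B)$.

*Permutations.* A free action by permutations is given by the all-ones matrix on the alphabet. Begin by merging all vertices in coordinate $0$. This has weight zero, because the other coordinates have no large classes. No later move has nonzero weight. ∎

## 4. Proof of Theorem A(2)

The hypothesis gives a prime $p$ with $p^2\mid N$ and $m:=n/p^2\ge2$. Let $G\le\mathbb Z/n$ be the subgroup of order $N$, and let $P$ be its Sylow $p$-subgroup. Put
$$Q=\langle m\rangle,\qquad H=\langle pm\rangle,\qquad T=\{0,m,\dots,(p-1)m\}.$$
Then $H<Q\le P$, with $|H|=p$ and $|Q|=p^2$. The set $T$ is a transversal for $H$ in $Q$, and $1\notin Q$.

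### The matrices

Let $\ell$ be a positive multiple of $m$. Take the following families of vertices:
$$o_s,\ a_s,\ c^1_s,\dots,c^\ell_s\quad(s\in\mathbb Z/n),\qquad b_s\quad(s\in G).$$
The group $G$ acts freely by translating subscripts.

We write rows as formal sums of vertices. Put $a[S]=\sum_{s\in S}a_s$, and similarly for the other families. Let
$$r_s=a[s+Q]+o[(\mathbb Z/n)\setminus(s+Q)].$$
Define $A_\ell$ by the following table.

| Vertex | Row |
|---|---|
| $o_s$ | $r_s$ |
| $a_s$ | $r_s-o[s+1+H]+c^1[s+1+H]$ |
| $b_s$ | $r_s-o[s+1+T]+c^1[s+1+T]$ |
| $c^k_s$, $k<\ell$ | $r_s-o_{s+1}+c^{k+1}_{s+1}$ |
| $c^\ell_s$, $s\in G$ | $r_s-a[s+Q]+b[s+H]+(p-1)\,a[s+T]$ |
| $c^\ell_s$, $s\notin G$ | $r_s$ |

The entries are nonnegative because $1\notin Q$, and there are no zero rows or columns. So $A_\ell$ is a free $G$-matrix.

For example, when $N=n=8$ and $\ell=2$, the graph has 40 vertices. Its edges are the following and their translates modulo 8:
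$$\begin{aligned}
o_0&\to a_0,a_2,a_4,a_6,\ o_1,o_3,o_5,o_7\\
a_0&\to a_0,a_2,a_4,a_6,\ c^1_1,o_3,c^1_5,o_7\\
b_0&\to a_0,a_2,a_4,a_6,\ c^1_1,c^1_3,o_5,o_7\\
c^1_0&\to a_0,a_2,a_4,a_6,\ c^2_1,o_3,o_5,o_7\\
c^2_0&\to a_0,a_2,b_0,b_4,\ o_1,o_3,o_5,o_7.
\end{aligned}$$

### The matrix $A_\ell$ presents the full shift

To *reduce* a family modulo a subgroup means to merge the vertices of that family whose subscripts lie in the same coset. Perform the following steps in order.

1. Reduce $o$ modulo $Q$.
2. Reduce $a,c^\ell,c^{\ell-1},\dots,c^1$ modulo $H$, one family at a time.
3. Reduce $b,c^\ell,c^{\ell-1},\dots,c^1,a$ modulo $Q$, one family at a time.

We check that each reduction merges equal rows. The row $r_s$ depends only on $s+Q$, which justifies step 1. After that step, the $o$-part of every row in a given family depends only on $s+Q$.

In step 2, the row of $a_s$ depends only on $s+H$. Once $a$ is reduced, the same holds for $c^\ell_s$, then for $c_s^{\ell-1}$, and so on.

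After step 2, the sums $c^1[s+1+T]$ and $a[s+T]$ depend only on $s+Q$, since $T$ is a transversal. So $b$ can be reduced modulo $Q$, then $c^\ell,\dots,c^1$, and finally $a$.

Call the resulting matrix $\bar A$. Its subscripts lie in $\mathbb Z/m$. With $\bar r_s=p^2\bigl(a_s+\sum_{u\ne s}o_u\bigr)$, its rows are as follows.

| Vertex | Row of $\bar A$ |
|---|---|
| $o_s$; and $c^\ell_s$ for $s\notin G/Q$ | $\bar r_s$ |
| $a_s$, $b_s$ | $\bar r_s+p(c^1_{s+1}-o_{s+1})$ |
| $c^k_s$, $k<\ell$ | $\bar r_s+c^{k+1}_{s+1}-o_{s+1}$ |
| $c^\ell_s$, $s\in G/Q$ | $\bar r_s+p(b_s-a_s)$ |

Merge each $b_s$ with $a_s$. Then $c^\ell_s$ and $o_s$ have equal rows. We can now merge $c^\ell_s,\dots,c^1_s,a_s$ successively into $o_s$. This leaves an $m\times m$ matrix with all entries $p^2$, which amalgamates to $(n)$.

Hence $A_\ell$ presents $X_n$, and the generator $n/N$ of $G$ gives an element $\phi_\ell\in\mathcal F(n,N)$.

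### Computing the invariants

Regard $A_\ell$ as a free $P$-matrix, and fix $L\ge3$. Perform each of the amalgamations above in coordinates $0,1,\dots,L-1$ in turn. This is a complete sequence of moves.

A vertex enters a large class exactly when its family is reduced modulo $Q$. This happens in the order
$$o,\ b,\ c^\ell,\ \dots,\ c^1,\ a.\tag{2}$$
By Lemma 3, the total weight is the sum of $\prod_k\bar A(C_k,C_{k+1})$ over all tuples $(C_0,\dots,C_{L-1})$ of vertices of $\bar A$ such that:

- the family of $C_0$ is strictly later in (2) than the families of all the other $C_k$; and
- $p\mid\bar A(C_0,C_1)$.

The group $P/Q$ permutes these tuples freely. So the tuples whose product is divisible by $p^3$ contribute a multiple of $p^3|P/Q|=p|P|$, and we may discard them.

Consider a remaining tuple. It contains no $o$-vertex: every entry in an $o$-row is divisible by $p^2$, and $C_0$, which is not an $o$-vertex, supplies another factor $p$.

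Among the other vertices, the only entries prime to $p$ are those of the edges $c^k_s\to c^{k+1}_{s+1}$. These lead to an earlier family in (2). Hence $p\mid\bar A(C_{L-1},C_0)$. It follows that $\bar A(C_{L-1},C_0)$ and $\bar A(C_0,C_1)$ are each divisible by $p$ exactly once, and that the other $L-2\ge1$ factors are prime to $p$.

Thus $C_1,\dots,C_{L-1}$ are consecutive $c$-vertices. The edge entering $C_1$ forces $C_1=c^1_{s+1}$ and $C_0\in\{a_s,b_s\}$ for some $s$. The order (2) excludes $b_s$. The edge entering $a_s$ then forces $C_{L-1}=c^\ell_s$ with $s\in G/Q$.

So there are no remaining tuples unless $L=\ell+1$. In that case, since $m\mid\ell$, they are exactly
$$(a_s,c^1_{s+1},\dots,c^\ell_{s+\ell}),\qquad s\in G/Q.$$
There are $N/p^2$ of them, each with product $p(p^2-p)$. Therefore, modulo $p|P|$,
$$I_L(A_\ell)\equiv\begin{cases}(p-1)N,&L=\ell+1,\\0,&L\ne\ell+1.\end{cases}$$

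Since $P$ is a Sylow subgroup of $G$, the number $(p-1)N$ is not divisible by $p|P|$. A conjugacy between two automorphisms conjugates the associated $P$-actions. By Theorem 5, the automorphisms $\phi_m,\phi_{2m},\dots$ are pairwise non-conjugate, and none is conjugate to a permutation. ∎

## 5. Proofs of Theorem B and Theorem A(1)

As in [2], we push the action down a sequence of amalgamations. At each step we first change the action on parallel edges by a conjugacy.

Call a $G$-matrix *squarefree* if all its vertex stabilisers have squarefree order.

Let $E\to Y$ be a map of finite $G$-sets, and let $g$ of prime order $p$ fix $y\in Y$. If $p\nmid|E_y|$, then $g$ necessarily fixes a point of the fibre $E_y$. Call $E$ *admissible* if, for all such $g$ and $y$, this is the only case in which $g$ fixes a point of $E_y$. A $G$-graph is *admissible* if its edge set is admissible over $V\times V$.

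If the stabilisers of $Y$ have squarefree order, admissible sets exist with any prescribed $G$-invariant fibre sizes $m_y$. Indeed, a group of squarefree order is solvable, and by Hall's theorem it has a subgroup of every index dividing its order [5, Chapter 9]. For each orbit representative $y$, choose $J\le G_y$ of index $d=\gcd(|G_y|,m_y)$. Let $E_y$ consist of $m_y/d$ copies of $G_y/J$, and extend over the orbit. No prime dividing $d$ divides $|J|$, so this is admissible.

**Lemma 6.** *Let $\Gamma_1,\Gamma_2$ be $G$-graphs with the same squarefree $G$-matrix $(V,A)$. Suppose $G$ acts freely on $X_{\Gamma_1}$, and $\Gamma_2$ is admissible. Then the two actions are conjugate.*

*Proof.* A path of length $|V|$ contains a cycle. So the action on a path space is free exactly when no element of prime order fixes such a path edgewise.

Pass from $\Gamma_1$ to $\Gamma_2$ by replacing the edges over one $G$-orbit of pairs in $V\times V$ at a time. By admissibility, an element of prime order that fixes a new edge also fixes a parallel edge of $\Gamma_1$. Hence all the intermediate actions, and the final one, are free. It now suffices to treat two graphs $\Gamma_1,\Gamma_2$ that both give free actions and differ only over one orbit $\Omega$ of pairs.

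Let $\bar\Gamma$ be the common graph obtained by collapsing the edges over each pair in $\Omega$ to a single edge. Let $\xi$ be a path of length $|V|$ in $\bar\Gamma$ whose last edge lies over $\omega\in\Omega$. We claim that its stabiliser $G_\xi$ acts freely on the set $E_i(\omega)$ of edges of $\Gamma_i$ over $\omega$, for $i=1,2$.

Suppose instead that $g\in G_\xi$ has prime order $p$ and fixes $e\in E_i(\omega)$. Let $h\omega$ be any pair of $\Omega$ occurring in $\xi$. The group $G_{h\omega}$ has squarefree order, so $\langle g\rangle$ and $h\langle g\rangle h^{-1}$ are Sylow $p$-subgroups of it, and are conjugate in it. The second fixes $he$, so $g$ also fixes some edge over $h\omega$. Thus $\xi$ lifts to a path in $\Gamma_i$ fixed by $g$, contradicting freeness.

Free $G_\xi$-sets of equal size are isomorphic. Choose $G_\xi$-bijections $\theta_\xi:E_1(\omega)\to E_2(\omega)$ for orbit representatives $\xi$, and put $\theta_{g\xi}=g\theta_\xi g^{-1}$.

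In a point of $X_{\Gamma_1}$, replace each edge $e_t$ over $\Omega$ by $\theta_\xi(e_t)$, where $\xi$ is the image of $e_{t-|V|+1}\dots e_t$ in $\bar\Gamma$. This map is continuous and equivariant, and it commutes with $\sigma$. It does not change the image of the point in $X_{\bar\Gamma}$, so the maps $\theta_\xi^{-1}$ give its inverse. ∎

**Proposition 7.** *Let $A$ be a free $G$-matrix, and suppose $A\rightsquigarrow B$ with $B$ squarefree. Then the action given by $A$ is conjugate to the action given by any admissible $G$-graph with matrix $B$.*

*Proof.* Stabilisers only grow under amalgamation, so every matrix in the sequence is squarefree.

Suppose the action is given, up to conjugacy, by a $G$-graph with matrix $(V,A')$, and let $(V,A')\to(W,B')$ be the next amalgamation. In Lemma 1, choose $E$ admissible over $W\times V$. The graph $\Gamma$ of that lemma is then admissible. By Lemma 6 and Lemma 1, the action is conjugate to that of $\Gamma'$, which has matrix $B'$.

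Continue until $B$ is reached, and apply Lemma 6 once more. ∎

**Proof of Theorem B.** By Section 2, a free action on $X$ determines a $G$-matrix structure on $B$ up to isomorphism. This is the same as a conjugacy class of homomorphisms $\rho:G\to\operatorname{Sym}(B)$. By Proposition 7, the action is conjugate to that of any admissible graph for $(B,\rho)$. So the correspondence is injective.

For any $\rho$, the path space of such an admissible graph is conjugate to $X$, by Lemma 1 with the trivial group. An element $g$ of prime order $p$ fixes an edge from $u$ to $v$ exactly when it fixes $u$ and $v$ and $p\nmid B(u,v)$. So the action is free exactly when (C) holds. This identifies the image of the correspondence.

For $B=(n)$, there is only one homomorphism $\rho$, and (C) says that every prime dividing $|G|$ divides $n$. ∎

**Proof of Theorem A(1).** For squarefree $N$, apply Theorem B to $G=\mathbb Z/N$.

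Now let $G$ be a group of order $n=p^2$ acting freely on $X_n$, with free matrix $(V,A)$. In a sequence $A\rightsquigarrow(n)$, let $(W,B)$ be the last matrix with more than one vertex. Its rows are all equal, say $B(u,w)=d_w\ge1$, and $\sum_wd_w=n$.

Amalgamation adds the diagonal entries of merged vertices, since their rows are equal. Hence
$$d_w=B(w,w)=\sum_{v\mapsto w}A(v,v).$$
This is divisible by $|G_w|$, because $G$ acts freely on $V$. So each orbit in $W$ contributes a positive multiple of $|G|$ to $\sum_w d_w=|G|$.

It follows that $W=G/K$ is a single orbit and that every entry of $B$ equals $|K|$. Since $|W|>1$, we have $|K|\in\{1,p\}$, so $B$ is squarefree.

The regular permutation action is given by the all-ones matrix on $G$, which also amalgamates to $B$, via $G\to G/K$. By Proposition 7, the two actions are conjugate. ∎

We do not claim that the invariants $I_L$ are complete. A full list of the conjugacy classes in Theorem A(2) remains open.
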